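\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\HD}{\mathrm{HD}}

\begin{document}
\title{\bf Model-Free Dirichlet Depths for Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dirichlet depth ranks the realizations of a Poisson process from the center outward. Its two extensions to general point processes use either the mean alone or a conditional intensity that must be modeled, and neither has all five properties that were proposed for such a depth. We show that these properties conflict: any depth that has them all is zero on Poisson realizations with $k$ events, except for a fraction of order $\sqrt k\,(0.628\ldots)^k$, and this order is attained. We then construct a family of depths that need no model. Each equals the Dirichlet depth for the homogeneous Poisson process. For every law without ties, each is concave, peaks at the mean, vanishes exactly on the boundary, and determines the law. At one end of the family, the minimax uniform error from $n$ realizations is of order $\sqrt{k/n}$, with no smoothness or dependence assumption. At the other end, the depth is within $O(\log k/k)$ of the concave envelope of the normalized halfspace depth. A version based on ranks is invariant under time warping and is concave in rescaled time.
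\end{abstract}

\noindent{\it Keywords:} Point process, Dirichlet depth, Halfspace depth, Time warping, Minimax rate

\section{Introduction}

A statistical depth orders observations from the most typical to the most outlying. The notion goes back to the halfspace depth of \citet{Tukey}, and \citet{Zuo} gave it an axiomatic basis. Two further questions are usually asked about a depth: whether it can be estimated uniformly, and whether it retains the whole distribution. The halfspace depth can be estimated uniformly but does not determine the distribution in general \citep{Nagy}. The zonoid depth does determine it \citep{KM}. The sample versions of both are zero outside the convex hull of the data, which is a serious defect in high dimension.

For temporal point processes, \citet{LiuWu} multiplied a weight for the number of events by a depth of the event times given that number. \citet{QCW} observed that the second factor should respect the order of the events and the bounded time domain. They listed five desirable properties, P-1 to P-5, and introduced the Dirichlet depth for the homogeneous Poisson process (HPP). They extended it to general processes in two ways. The first extension depends on the law only through its mean and is not invariant under time warping. The second uses time rescaling (TS). It is invariant, but it is not monotone, need not have a unique center, and requires the conditional intensity. Later work keeps these forms. The depth of \citet{ZMW} is an increasing function of the Dirichlet depth for the HPP and is extended by time rescaling, and \citet{Shen} use the mean-based form on an unbounded domain.

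This leaves three questions. Can a useful depth have all five properties? Can the Dirichlet depth be extended so that it reflects the whole law and can still be estimated, without a model, when there are many events? And how is it related to the halfspace depth, for which it was offered as an efficient substitute?

Our goal is to answer these questions. The answer to the first is no, and we find the best possible coverage up to a constant factor. The answer to the second is yes, and this is our main result: a number of realizations proportional to the number of events suffices for uniform accuracy, whatever the law. For the third, we show that the Dirichlet and halfspace depths of the HPP give asymptotically the same ranks, and we prove a corresponding approximation for every law.

The construction draws on known ideas. The halfspace depth can be bounded by optimizing Markov's inequality over linear forms. With exponential moments this gives the Cram\'er transform, whose relation to the halfspace depth has been studied in depth \citep{DFM,Pafis}. Power moments were advocated for tail bounds by \citet{PN}, and \citet{CM} define depths through surrogate losses. We use negative powers, because the Markov--Krein identity \citep{CR} evaluates them exactly for Dirichlet laws. The additional step is a mean-preserving random thinning of the inter-event times. It lowers the power from $k+1$ to a constant without changing the depth of the HPP, and so removes the curse of dimensionality.

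In Sec.~\ref{sec:methods} we describe the conflict among the five properties and define the new depths. Their estimation is studied in Sec.~\ref{sec:asym}, and they are compared with the halfspace depth in Sec.~\ref{sec:tukey}. Sec.~\ref{sec:sum} is a summary. All proofs are in the Supplementary Materials at the end of the paper.

\section{Methods}\label{sec:methods}

\subsection{Notation and Depth Definition}

We map the time domain affinely onto $[0,1]$. The realizations with $k\ge1$ events form the set $S_k=\{0\le s_1\le\dots\le s_k\le1\}$. Put $s_0=0$, $s_{k+1}=1$ and, throughout,
\[
m=k+1 .
\]
The inter-event times $u_i=s_i-s_{i-1}$ identify $S_k$ with the simplex $\Delta=\{u\in[0,\infty)^m:|u|=1\}$, where $|u|=\sum_iu_i$. We write $X$ for the process conditioned on having $k$ events, $U$ for its inter-event times, and $P$ for the law of either. We call $P$ \emph{proper} if it gives no mass to the boundary, that is, if the events are distinct and avoid $0$ and $1$. The law $P_0$ of the HPP is uniform on $\Delta$.

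As in \citet{QCW}, the depth of a realization with $k$ events is
\begin{equation}\label{eq:full}
D(s)=w(k)^r\,D_c(s;P).
\end{equation}
Here $w(k)$ is the probability of $k$ events divided by the largest such probability, $r>0$, and $D_c$ is a conditional depth, equal to $1$ if $k=0$. The Dirichlet depth of the HPP is
\begin{equation}\label{eq:dir}
D_{\rm Dir}(u)=m\prod_{i=1}^m u_i^{1/m}.
\end{equation}
Finally, the \emph{clock} of $P$ is its normalized mean count,
\[
F(t)=\frac1k\sum_{i=1}^kP(X_i\le t).
\]
We call $P$ \emph{regular} if it is proper and $F$ is continuous and strictly increasing.

\subsection{Desirable Properties and Their Conflict}

Let $\Gamma$ be the group of increasing diffeomorphisms of $[0,1]$, acting on realizations event by event. The five properties of \citet{QCW} are as follows.
\begin{itemize}
\item P-1: $D_c(\cdot;P)$ is nonnegative, continuous, and zero on the boundary of $S_k$.
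\item P-2: $D_c(\cdot;P)$ is maximal at a center of $P$.
\item P-3: $D_c(\cdot;P)$ is nonincreasing along segments that start at a deepest point.
\item P-4: $D_c$ is unchanged by scaling and shifting time.
\item P-5: $D_c(\gamma s;\gamma P)=D_c(s;P)$ for all $\gamma\in\Gamma$, where $\gamma P$ is the law of $\gamma X$.
\end{itemize}
Our normalization of the time domain makes P-4 automatic. Define
\[
\kappa_k=\sqrt2\,\lambda^{k-1}\frac{k!}{k^k},\qquad \lambda=1+\frac1{\sqrt2}.
\]

\begin{thm}\label{thm:no}
Let $D_c$ satisfy P-1, P-3 and P-5 on a class of laws that is closed under $\Gamma$.
\begin{enumerate}
\item If $\theta$ is a deepest point for $P$, then $D_c(s;P)=0$ unless $\theta_{i-1}\le s_i\le\theta_{i+1}$ for all $i=1,\dots,k$.
\item If the class contains $P_0$, then $P_0\{s:D_c(s;P_0)>0\}\le\kappa_k$.
\end{enumerate}
Conversely, there is a depth on the regular laws that satisfies P-1 to P-5, has a unique deepest point, and for which this probability is at least $0.66\,\kappa_k$.
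\end{thm}

The proof is given in Part A of the Supplementary Materials. The bound has order $\sqrt k(\lambda/e)^k$, where $\lambda/e=0.628\ldots$. With 20 events, a depth with all five properties is zero on more than $99.9\%$ of Poisson realizations. A useful depth must therefore give up P-5 or modify P-3. The next two subsections take these two routes.

\subsection{Model-Free Dirichlet Depth}

\subsubsection{Definition}

Fix an \emph{order} $a\in(0,m]$ and put $\alpha=a/m$. Let $B_1,\dots,B_m$ be independent $\mathrm{Beta}(\alpha,1-\alpha)$ variables, independent of $U$, with $B_i=1$ if $\alpha=1$. Let $V=(B_1U_1,\dots,B_mU_m)$ be the thinned inter-event times. Since $\E(|V|\mid U)=\alpha$, the formula
\begin{equation}\label{eq:Q}
\int\phi\,dQ_P=\alpha^{-1}\,\E\big[\,|V|\,\phi(V/|V|)\big]
\end{equation}
defines a probability measure $Q_P$ on $\Delta$.

\begin{defn}
Let $P$ be any law on $\Delta$ and let $W\sim Q_P$. The model-free Dirichlet depth of order $a$ is
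\begin{equation}\label{eq:def}
D_a(u;P)=\inf_{y\in(0,\infty)^m}\ip yu\,M_P(y),\qquad M_P(y)=\big(\E\ip yW^{-a}\big)^{1/a}.
\end{equation}
The sample depth is $D_a(u;P_n)$, where $P_n$ is the empirical law of $n$ realizations with $k$ events.
\end{defn}

Evaluating \eqref{eq:def} is a convex program in $m$ variables: minimize $\E\ip yW^{-a}$ subject to $\ip yu=1$. No intensity, density or bandwidth enters.

\subsubsection{Properties}

\begin{thm}\label{thm:prop}
Let $a\in(0,m]$, and let $P$ be proper with mean $\mu=\E U$.
\begin{enumerate}
\item For the HPP, $D_a(\cdot;P_0)=D_{\rm Dir}$.
\item $D_a(\cdot;P)$ is continuous and concave, with values in $[0,1]$. It equals $0$ exactly on the boundary and equals $1$ exactly at $\mu$. Hence P-1 to P-4 hold and all trimmed regions are convex.
\item If $P'$ is proper and $D_a(\cdot;P')=D_a(\cdot;P)$, then $P'=P$.
\end{enumerate}
\end{thm}

The proof is given in Part B of the Supplementary Materials.

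\subsubsection{Illustration}

Two further closed forms are derived in Part B. If $a=m$ and $P=\mathrm{Dirichlet}(m\mu)$, then $D_a(u;P)=\prod_i(u_i/\mu_i)^{\mu_i}$, which is the mean-based depth of \citet{QCW}. If $P$ gives mass $p_i$ to the $i$th vertex of $\Delta$, so that the events form bursts at the two ends of the time domain, then
\begin{equation}\label{eq:vertex}
D_a(u;P)^q=\sum_{i=1}^m p_i^{1-q}u_i^q,\qquad q=\frac a{a+1}.
\end{equation}
With $p_i=1/m$ this law has the same mean as the HPP, so the mean-based depth cannot distinguish the two. The new depth is larger than $D_{\rm Dir}$ at every unevenly spaced realization, as it should be for a bursting process.

\subsection{Alternative Definition with Time Warping Invariance}

\subsubsection{Definition}

To obtain P-5 we measure time by the clock of the process. Write $g_F(s)=(F(s_i)-F(s_{i-1}))_{i=1}^m\in\Delta$.

\begin{defn}
Let $P^F$ be the law of $g_F(X)$. The rescaled Dirichlet depth of order $a$ is
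\[
D_a^*(s;P)=D_a\big(g_F(s);P^F\big).
\]
The sample depth is $D_a^*(s;P_n)$.
\end{defn}

The clock of $P_n$ is the distribution function of the pooled events. The sample depth therefore depends only on ranks.

\subsubsection{Properties}

\begin{thm}\label{thm:star}
On the regular laws, $D_a^*$ satisfies P-1, P-2, P-4 and P-5, and it is positive off the boundary. Its unique center is given by $\theta_i=F^{-1}(\E F(X_i))$. It is concave in the rescaled times $F(s_1),\dots,F(s_k)$, so P-3 holds in rescaled time. Together with $F$ it determines $P$. For a Poisson process with positive intensity it equals the TS-based Dirichlet depth.
\end{thm}

The proof is also in Part B. By Theorem~\ref{thm:no}, the words ``in rescaled time'' cannot be dropped when $k\ge2$. Table~\ref{tab} collects the results, where T is true, F is false, and T$^*$ is true in rescaled time.

\begin{table}[h]
\centering\small
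\caption{Properties of the depths for general point processes}\label{tab}
\begin{tabular}{l|ccccc|l}
\hline\hline
Depth & P-1 & P-2 & P-3 & P-4 & P-5 & Input\\
\hline
Mean-based \citep{QCW} & T&T&T&T&F& mean only\\
TS-based \citep{QCW} & T&F&F&T&T& conditional intensity\\
$D_a$ & T&T&T&T&F& whole law, no model\\
$D_a^*$ & T&T&T$^*$&T&T& whole law, no model\\
\hline
\end{tabular}
\end{table}

\section{Asymptotic Theory}\label{sec:asym}

We observe $n\ge m$ independent realizations from $P$. Let $\|\cdot\|$ be the supremum norm on $\Delta$. The constants $c_a,C_a>0$ depend only on $a$, and not on $k$, $n$ or $P$. Our main result is the following.

\begin{thm}\label{thm:rate}
For every law $P$ on $\Delta$,
\[
\E\|D_a(\cdot;P_n)-D_a(\cdot;P)\|\le
\begin{cases}
C_a\sqrt{k/n},&0<a<1,\\
C_a\,(k\log n/n)^{1/(a+1)},&1<a\le m.
\end{cases}
\]
Conversely, for $k\ge2$ and every estimator $\hat D$,
\[
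\sup_{P\ \rm proper}\E\|\hat D-D_a(\cdot;P)\|\ge
\begin{cases}
c_a\sqrt{k/n},&0<a<1,\\
c_a\,(k/n)^{1/(a+1)},&1<a\le m.
\end{cases}
\]
\end{thm}

The proof is given in Parts C and D of the Supplementary Materials. For $a<1$ the sample depth is thus minimax optimal in both $n$ and $k$, up to the boundary of the simplex. Without thinning we would have $a=m$, and the exponent would fall to $1/(k+2)$.

For $D_a^*$ the clock must be estimated as well, and very short gaps carry little information about it. Let $S_k(\tau)$ be the set of $s$ for which all coordinates of $g_F(s)$ are at least $\tau$, and let $\pi(\tau)=P\{X\notin S_k(\tau)\}$.

\begin{thm}\label{thm:rate2}
Let $0<a<1$, let $P$ be regular, and let $\tau>0$. Then
\[
\E\sup_{s\in S_k(\tau)}|D_a^*(s;P_n)-D_a^*(s;P)|\le C_a\Big(\sqrt{\frac kn}+\sqrt{\frac{\log n}{n\tau}}+\sqrt{\pi(\tau)}\Big).
\]
In particular, suppose that $\pi(\tau)\le Lk^2\tau$ for all $\tau$ and some $L\ge1$. Then the expected absolute error at an independent realization from $P$ is at most $C_a(Lk^2\log n/n)^{1/4}$.
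\end{thm}

For a Poisson process $\pi(\tau)\le m(1-(1-\tau)^k)\le2k^2\tau$. In general the condition only limits near-ties, and it places no restriction on the memory of the process.

We next let the number of events vary. The consistency theorem of \citet{QCW} assumes that it is bounded. No bound is needed here.

\begin{thm}\label{thm:cons}
Consider a point process with finitely many events and proper conditional laws, and choose any order $a_k\in(0,k+1]$ for each $k$. Let $D$ be the depth \eqref{eq:full} with $D_c=D_{a_k}$. Let $\hat D_n$ be the same depth for the empirical law of $n$ independent realizations, set to zero for counts that were not observed. Then
\[
\sup_{s\in\bigcup_kS_k}|\hat D_n(s)-D(s)|\to0\quad a.s.
\]
The same holds with $D_c=D^*_{a_k}$ if the conditional laws are regular.
\end{thm}

Theorems~\ref{thm:rate2} and~\ref{thm:cons} are proved in Part E of the Supplementary Materials.

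\section{Comparison with the Halfspace Depth}\label{sec:tukey}

The halfspace depth $\HD(u;P)$ is the infimum of the probabilities of the closed halfspaces that contain $u$. We put it on the scale of \eqref{eq:dir} by taking its $m$th root. The concave envelope of this root is
\[
\bar H(u;P)=\inf\big\{\ip yu:\ \ip yx\ge\HD(x;P)^{1/m}\text{ for all }x\in\Delta\big\}.
\]

\begin{thm}\label{thm:tukey}
\begin{enumerate}
\item For every law $P$ and every $u\in\Delta$,
\[
0\le D_m(u;P)-\bar H(u;P)\le\frac{1+3\log m}{m}.
\]
\item For the HPP, $(em)^{-1}D_{\rm Dir}(u)^m\le\HD(u;P_0)\le D_{\rm Dir}(u)^m$ on $\Delta$. As $k\to\infty$, the two depths put two independent HPP realizations with $k$ events in the same order with probability tending to one.
\end{enumerate}
\end{thm}

The proof is given in Part F of the Supplementary Materials. The second statement gives a nonparametric justification of formula \eqref{eq:dir}. The first, combined with Theorem~\ref{thm:rate}, explains the role of the order. The largest order follows the halfspace depth, while small orders can be estimated from few realizations.

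\section{Summary}\label{sec:sum}

We have shown that the five properties proposed for point process depth force a depth to vanish on all but an exponentially small fraction of Poisson realizations. If P-5 is dropped, or if P-3 is read in rescaled time, the Dirichlet depth has a model-free extension with all the remaining properties. The extension $D_a$ determines the law and, for $a<1$, is estimated at the optimal rate $\sqrt{k/n}$.

Some points remain open. For $a>1$ our two bounds differ by a logarithmic factor, and we give no rate for $a=1$. We do not claim that the rate in Theorem~\ref{thm:rate2} is optimal, and we do not know whether $D_a^*$ determines the law when the clock is not given. For history-dependent processes, $D_a^*$ is an alternative to the TS-based depth and not an estimate of it. Finally, our results are theoretical, and the decoding performance of the new depths has yet to be tested on spike train data.

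\appendix
\section*{Supplementary Materials}

\section{Proof of Theorem~\ref{thm:no}}

\emph{Statement 1.} If the stated inequalities fail, then $s_{i+1}<\theta_i$ or $s_i>\theta_{i+1}$ for some $i\in\{1,\dots,k-1\}$. In either case some $t\in(0,1)$ strictly separates $\{s_i,s_{i+1}\}$ from $\{\theta_i,\theta_{i+1}\}$. Choose $\gamma_n\in\Gamma$ that tend to $0$ on $[0,t)$ and to $1$ on $(t,1]$, and put
\[
x^n=\gamma_n^{-1}\big(\tfrac12\gamma_ns+\tfrac12\gamma_n\theta\big)\in S_k .
\]
By P-5, $\gamma_n\theta$ is a deepest point for $\gamma_nP$. Applying P-3 to that law and then P-5 gives $D_c(s;P)\le D_c(x^n;P)$. Both $\gamma_n(x_i^n)$ and $\gamma_n(x_{i+1}^n)$ tend to $1/2$, so both $x_i^n$ and $x_{i+1}^n$ tend to $t$. Every limit point of $x^n$ is therefore on the boundary, and P-1 gives $D_c(s;P)=0$.

\emph{Statement 2.} For $c=(c_0,\dots,c_k)\in[0,\infty)^m$ put $\theta_j=c_0+\dots+c_{j-1}$. Let $v(c)$ be the volume of
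\[
\{s_1\le\dots\le s_k:\ \theta_{i-1}\le s_i\le\theta_{i+1}\text{ for all }i\}.
\]
We must bound $k!\,v(c)$ when $|c|=1$. The constraints are linear in $(s,c)$. By the Brunn--Minkowski inequality, $v^{1/k}$ is concave. It is also homogeneous of degree one.

Record whether each $s_i$ is to the left (L) or to the right (R) of $\theta_i$. A pattern in $\{L,R\}^k$ fixes the number $n_j\in\{0,1,2\}$ of events in $[\theta_j,\theta_{j+1}]$, and
\[
v(c)=\sum_{\rm patterns}\ \prod_{j=0}^k\frac{c_j^{n_j}}{n_j!}.
\]
Take $c^*=(2^{-1/2},1,\dots,1,2^{-1/2})$. Since $n_j=2$ exactly at a consecutive pair RL,
\[
v(c^*)=x^TA^{k-1}z,\qquad
A=\begin{pmatrix}1&1\\ 1/2&1\end{pmatrix},\quad
x=\begin{pmatrix}2^{-1/2}\\1\end{pmatrix},\quad
z=\begin{pmatrix}1\\2^{-1/2}\end{pmatrix}.
\]
One checks that $x^TA=\lambda x^T$ and $Az=\lambda z$. Hence $v(c^*)=\sqrt2\lambda^{k-1}$.

Draw a pattern with probability proportional to its term in $v(c^*)$. Each letter is L with probability $x_1z_1/x^Tz=1/2$. So $\E n_j=1$ for $0<j<k$, and $\E n_0=\E n_k=1/2$. It follows that $\partial_j\log v(c^*)=\E n_j/c_j^*\le1$ for every $j$. Concavity and homogeneity give
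\[
v(c)^{1/k}\le\ip{\nabla v^{1/k}(c^*)}{c}\le v(c^*)^{1/k}\,|c|/k .
\]
For $|c|=1$ this is $k!\,v(c)\le\kappa_k$.

\emph{The converse.} Let $\theta$ have the gaps $c^*/(k-1+\sqrt2)$, and define
\[
D_c(s;P)=\min_{0\le j\le k}\frac{\big[\min\{F(s_{j+1}),\theta_{j+1}\}-\max\{F(s_j),\theta_j\}\big]_+}{\theta_{j+1}-\theta_j}.
\]
This function is continuous and is zero if some $s_j=s_{j+1}$. It attains its maximum $1$ only at the center $F^{-1}(\theta)$. It does not decrease when any $s_i$ moves toward $F^{-1}(\theta_i)$, which gives P-3. The clock of $\gamma P$ is $F\circ\gamma^{-1}$, which gives P-5. Under $P_0$ it is positive with probability
\[
\frac{k!\,v(c^*)}{(k-1+\sqrt2)^k}\ge e^{1-\sqrt2}\kappa_k>0.66\,\kappa_k. \qquad\qed
\]

\section{Proofs of Theorems~\ref{thm:prop} and~\ref{thm:star}}

Several facts follow directly from \eqref{eq:Q}. The map $P\mapsto Q_P$ is given by a Markov kernel and is weakly continuous. It preserves the mean and properness, and it fixes every law that is carried by the vertices. Moreover,
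\begin{equation}\label{eq:M}
M_P(y)^a=\alpha^{-1}\E\big[\,|V|^{a+1}\ip yV^{-a}\big].
\end{equation}
For every law, $D_a(\cdot;P)$ is an infimum of nonnegative linear functions, so it is nonnegative and concave. Taking $y=\one=(1,\dots,1)$ shows that $D_a\le1$.

\emph{Closed forms.} Let $G_i\sim\mathrm{Gamma}(a\mu_i)$ be independent. Then $W=G/|G|$ is $\mathrm{Dirichlet}(a\mu)$ and is independent of $|G|\sim\mathrm{Gamma}(a)$. Hence
\[
\prod_i(1+ty_i)^{-a\mu_i}=\E e^{-t\ip yG}=\E(1+t\ip yW)^{-a}.
\]
Multiplying by $t^a$ and letting $t\to\infty$ gives the Markov--Krein identity $\E\ip yW^{-a}=\prod_iy_i^{-a\mu_i}$. If $Q_P=\mathrm{Dirichlet}(a\mu)$, the weighted arithmetic--geometric mean inequality therefore gives
\begin{equation}\label{eq:amgm}
D_a(u;P)=\inf_y\ip yu\prod_iy_i^{-\mu_i}=\prod_i(u_i/\mu_i)^{\mu_i}.
\end{equation}

For the HPP write $U=Y/|Y|$, where the $Y_i$ are independent standard exponential variables. The variables $G_i=B_iY_i$ are independent $\mathrm{Gamma}(\alpha)$, and $G=|Y|V$. Since $|Y|$ is independent of $V$ and has mean $m$,
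\[
\int\phi\,dQ_{P_0}=a^{-1}\E\big[\,|G|\,\phi(G/|G|)\big]=\E\phi(G/|G|).
\]
So $Q_{P_0}=\mathrm{Dirichlet}(\alpha\one)$, and \eqref{eq:amgm} proves statement 1.

For a law on the vertices, $M_P(y)^a=\sum_ip_iy_i^{-a}$. As $a(1-q)=q$, H\"older's inequality gives $\sum_ip_i^{1-q}u_i^q\le(\ip yuM_P(y))^q$. Equality holds at $y_i=(p_i/u_i)^{1-q}$, in the limit if some $p_i$ or $u_i$ is zero. This proves \eqref{eq:vertex}.

\emph{Statement 2.} Jensen's inequality gives $M_P(y)\ge1/\ip y\mu$, and so $D_a(u;P)\ge\min_iu_i/\mu_i$. Thus $D_a$ is positive in the interior and equals $1$ at $\mu$. At $t=0$, the function $\ip{\one+tz}u\,M_P(\one+tz)$ has value $1$ and derivative $\ip z{u-\mu}$. Hence $D_a(u;P)<1$ if $u\ne\mu$. If $u_i=0$, take $y=\one+te_i$ and let $t\to\infty$. Since $W_i>0$ almost surely, $M_P(y)\to0$, and so $D_a(u;P)=0$. Continuity is a special case of the next lemma.

\begin{lem}\label{lem:cont}
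Let $P^j\to P$ weakly and $u^j\to u$. If $P$ is proper or $u$ is interior, then $D_a(u^j;P^j)\to D_a(u;P)$. In particular, $\|D_a(\cdot;P^j)-D_a(\cdot;P)\|\to0$ if $P$ is proper.
\end{lem}

\begin{proof}
For each $y\in(0,\infty)^m$ we have $M_{P^j}(y)\to M_P(y)$. Hence $\limsup D_a(u^j;P^j)\le D_a(u;P)$. This settles the case where $P$ is proper and $u$ is on the boundary.

Let $u$ be interior. Choose $y^j$ with $\ip{y^j}{u^j}=1$ and $M_{P^j}(y^j)\le D_a(u^j;P^j)+1/j$. The $y^j$ are bounded, so every subsequence has a further subsequence that tends to some $y\ge0$ with $\ip yu=1$. For $\epsilon>0$, eventually $y^j\le y+\epsilon\one$ along it, and then
\[
M_{P^j}(y^j)\ge M_{P^j}(y+\epsilon\one)\to M_P(y+\epsilon\one)\ge D_a(u;P)/(1+\epsilon).
\]
This gives the lower limit. The last claim follows from the compactness of $\Delta$.
\end{proof}

\emph{Statement 3.} We recover $M_P$, then $Q_P$, and then $P$.

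The function $N=1/M_P$ is smooth, increasing and homogeneous of degree one. It is concave by the reverse Minkowski inequality for the exponent $-a$. Hence $N(y)\le\ip y{\nabla N(y^0)}$, with equality at $y=y^0$. So $y^0$ attains the infimum in \eqref{eq:def} at $u=\nabla N(y^0)/|\nabla N(y^0)|$. It follows that
\[
M_P(y^0)=\max_{u\in\Delta}D_a(u;P)/\ip{y^0}u ,
\]
and the depth determines $M_P$.

The Taylor coefficients of $M_P(\one+z)^a=\E(1+\ip zW)^{-a}$ at $z=0$ are nonzero multiples of the moments of $W$. Since $\Delta$ is compact, they determine $Q_P$.

Finally, let $z_j=1/m+\mathrm it_j$, where $t\in\mathbb R^m$ and $\sum_jt_j=0$. Then $\sum_jz_j=1$, and \eqref{eq:Q} gives
\[
\E\prod_jW_j^{z_j}=\frac1\alpha\prod_j\frac{\Gamma(\alpha+z_j)}{\Gamma(\alpha)\Gamma(1+z_j)}\cdot\E\prod_jU_j^{z_j}.
\]
The gamma factors are nonzero, so the last expectation is determined. As a function of $t$, it is the Fourier transform of the finite measure $\prod_ju_j^{1/m}P(du)$ in log-ratio coordinates. These coordinates are one-to-one and the weight is positive on the interior of $\Delta$. Hence $P$ is determined. \qed

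\emph{Proof of Theorem~\ref{thm:star}.} The map $g_F$ is a homeomorphism of $S_k$ onto $\Delta$ that preserves the boundary, so $P^F$ is proper. The clock of $\gamma P$ is $F\circ\gamma^{-1}$. Warping therefore changes neither $g_F(s)$ nor $P^F$, which gives P-5. For a Poisson process, $F$ is the normalized cumulative intensity and $P^F=P_0$. Then $D_a^*(s;P)=D_{\rm Dir}(g_F(s))$, which is the TS-based depth. The other claims are Theorem~\ref{thm:prop} applied to $P^F$. \qed

\section{Upper Bounds in Theorem~\ref{thm:rate}}

Let $\mathcal H$ be the class of sets $\{x\in\Delta:\ip yx\le t\}$. Its VC dimension is at most $m$. For $\beta\in[1/2,1)$ put
\[
\rho_\beta(P,P')=\sup_{H\in\mathcal H}|Q_P(H)^\beta-Q_{P'}(H)^\beta| .
\]
The functions $\ip yW^{-a}$ are not uniformly bounded, so a uniform law of large numbers does not apply to them. The next lemma avoids this difficulty by comparing $y$ under one law with $y+\epsilon\one$ under the other.

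\begin{lem}\label{lem:stab}
Let $P$ and $P'$ be any laws on $\Delta$.
\begin{enumerate}
\item If $a<1$ and $\beta=2/(3+a)$, then $\|D_a(\cdot;P)-D_a(\cdot;P')\|\le C_a\,\rho_\beta(P,P')$.
\item If $a>1$, then $\|D_a(\cdot;P)-D_a(\cdot;P')\|\le2\big(\tfrac a{a-1}\rho_{1/2}(P,P')^2\big)^{1/(a+1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\rho=\rho_\beta(P,P')\le1$ and $b=1/\beta-1$. If $\rho=0$ then $M_P=M_{P'}$, so assume $\rho>0$. Fix $u\in\Delta$ and $y\in(0,\infty)^m$ with $\ip yu=1$, and put $M'=M_{P'}(y)$. Let $\Phi$ and $\Psi$ be the distribution functions of $\ip yW$ under $Q_P$ and $Q_{P'}$. Then $M'^a=a\int_0^\infty\Psi(t)t^{-a-1}dt$. Using $y+\epsilon\one$ in \eqref{eq:def} gives
\begin{equation}\label{eq:test}
D_a(u;P)^a\le(1+\epsilon)^a\,a\int_0^\infty\Phi(t)(t+\epsilon)^{-a-1}dt .
\end{equation}
By the convexity of $x^{1+b}$, for every $\eta>0$,
\begin{equation}\label{eq:split}
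\Phi\le(\Psi^\beta+\rho)^{1+b}\le(1+\eta)^b\,\Psi+(1+1/\eta)^b\rho^{1+b}.
\end{equation}
We insert \eqref{eq:split} into \eqref{eq:test}, with $\eta$ depending on $t$.

\emph{Case $a<1$.} Here $b=(1+a)/2\in(a,1)$. Take $\epsilon=\rho$ and $\eta=\epsilon(1+1/t)$. Then
\[
(1+\eta)^b\le1+\eta\le(1+\epsilon)\frac{t+\epsilon}t,\qquad 1+\frac1\eta\le\frac{\min\{t+\epsilon,2\}}\epsilon .
\]
Therefore
\[
D_a(u;P)^a\le(1+\rho)^a\Big[(1+\rho)M'^a+\rho\,a\int_0^\infty\min\{x,2\}^b\,x^{-a-1}dx\Big].
\]
The integral is finite because $0<a<b$. Take the infimum over $y$ and use $D_a\le1$. This gives $D_a(u;P)^a\le D_a(u;P')^a+C_a\rho$. The claim follows by symmetry, since $x^{1/a}$ is Lipschitz on $[0,1]$.

\emph{Case $a>1$.} Here $b=1$. Take $\eta=\epsilon/t$ and define $\delta$ by $\delta^a=a\rho^2/(a-1)$. We obtain
\[
D_a(u;P)^a\le(1+\epsilon)^a\big(M'^a+\delta^a\epsilon^{-a}\big).
\]
Choose $\epsilon=(\delta/M')^q$, so that $\delta^a\epsilon^{-a}=\epsilon M'^a$. Then $D_a(u;P)^q\le(1+\epsilon)M'^q=M'^q+\delta^q$. Take the infimum over $y$. The claim follows by symmetry, since $x^{1/q}$ is $2$-Lipschitz on $[0,1]$.
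\end{proof}

We use two standard inequalities. Let $\hat Q$ be the empirical measure of $n\ge2$ independent draws from a law $Q$, and let $H$ range over a class of halfspaces or of intervals with VC dimension at most $d$. For $p\in(0,1]$ and $\ell(p)=\log(e/p)$,
\begin{align}
\E\sup_{Q(H)\le p}|\hat Q(H)-Q(H)|&\le C\Big(\sqrt{\frac{p\,d\,\ell(p)}n}+\frac{d\,\ell(p)}n\Big),\label{eq:vc1}\\
\E\sup_H\Big(\sqrt{\hat Q(H)}-\sqrt{Q(H)}\Big)^2&\le C\,\frac{d\log n}n,\label{eq:vc2}
\end{align}
where $C$ is universal. Inequality \eqref{eq:vc1} is Corollary 5.1 of \citet{CCK}, with envelope $1$, $\sigma^2=p$, and the covering bound of \citet{Haussler}. Inequality \eqref{eq:vc2} comes from the relative deviation inequalities of Vapnik and Chervonenkis \citep[Theorem 5.1]{BBL}. They show that the supremum exceeds $4(d\log(2n+1)+\log8+x)/n$ with probability at most $e^{-x}$.

Given the data $U^1,\dots,U^n$, draw $W^j$ independently from $Q_{\delta_{U^j}}$. Unconditionally the $W^j$ are independent with law $Q=Q_P$. The measure $Q_n=Q_{P_n}$ is the conditional expectation of their empirical measure. Both suprema above are convex in $\hat Q$, so by Jensen's inequality both bounds hold with $Q_n$ in place of $\hat Q$ and $d=m$. For $a>1$, the upper bound now follows from \eqref{eq:vc2}, Lemma~\ref{lem:stab} and Jensen's inequality.

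For $a<1$ we have $\beta>1/2$. It suffices to prove $\E\rho_\beta(P_n,P)\le C_a\sqrt\nu$, where $\nu=m/n\le1$. Put
\[
p_*=\nu^{1/(2\beta)},\qquad Z(p)=\sup_{Q(H)\le p}|Q_n(H)-Q(H)| .
\]
If $p/2<Q(H)\le p$, the inequality $|x^\beta-1|\le|x-1|$ gives $|Q_n(H)^\beta-Q(H)^\beta|\le2p^{\beta-1}Z(p)$. If $Q(H)\le p_*$, both $Q(H)$ and $Q_n(H)$ are at most $p_*+Z(p_*)$. Hence
\[
\rho_\beta(P_n,P)\le2\sum_{p=2^{-j}\in[p_*,1]}p^{\beta-1}Z(p)+\big(p_*+Z(p_*)\big)^\beta .
\]
For $p\ge p_*$ we have $\nu\le p$, and \eqref{eq:vc1} gives $\E Z(p)\le C\sqrt{p\nu}\,\ell(p)$. So the sum has expectation at most $C\sqrt\nu\sum_{j\ge0}2^{-j(\beta-1/2)}(j+1)=C_a\sqrt\nu$. Also $\E Z(p_*)\le Cp_*^{1/2+\beta}\ell(p_*)\le C_ap_*$. So the last term has expectation at most $C_ap_*^\beta=C_a\sqrt\nu$. \qed

\section{Lower Bounds in Theorem~\ref{thm:rate}}

We use Assouad's method \citep{Tsybakov}. Let $l=\lfloor k/2\rfloor$, and choose
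\[
(h,\epsilon)=\Big(\frac1{4l},\ \frac12\sqrt{\frac ln}\Big)\ \text{ if }a<1,\qquad
(h,\epsilon)=\Big(\frac1{4n},\ \frac12\Big)\ \text{ if }a>1 .
\]
In both cases $lh\le1/4$, $\epsilon\le1/2$ and $16nh\epsilon^2=1$. For $\sigma\in\{-1,1\}^l$ let $P_\sigma$ be the law on the vertices with
\[
p_1=1-2lh,\qquad p_{2j}=h(1+\epsilon\sigma_j),\qquad p_{2j+1}=h(1-\epsilon\sigma_j)\qquad(1\le j\le l).
\]

Suppose that $\sigma$ and $\sigma'$ differ in $d$ places. Let $u_i=1/(2l)$ at the $d$ vertices to which $P_\sigma$ gives more mass than $P_{\sigma'}$. Let $u_1=1-d/(2l)$, and let the other coordinates be zero. By \eqref{eq:vertex},
\begin{align*}
D_a(u;P_\sigma)^q-D_a(u;P_{\sigma'})^q
&=d\,(2l)^{-q}h^{1-q}\big[(1+\epsilon)^{1-q}-(1-\epsilon)^{1-q}\big]\\
&\ge2(1-q)\,d\,(2l)^{-q}h^{1-q}\epsilon .
\end{align*}
Both terms on the left are at least $p_1^{1-q}u_1^q\ge1/2$. Hence
\begin{equation}\label{eq:sep}
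\|D_a(\cdot;P_\sigma)-D_a(\cdot;P_{\sigma'})\|\ge\omega d,\qquad\omega=c_a\,l^{-q}h^{1-q}\epsilon .
\end{equation}

These laws are not proper, so we move the $m$ atoms slightly into the interior, in the same way for all $\sigma$. Formula \eqref{eq:vertex} is continuous, so the finitely many separations in \eqref{eq:sep} are nearly attained at interior points. By Lemma~\ref{lem:cont}, a small enough move preserves \eqref{eq:sep} with $\omega/2$ in place of $\omega$.

If $d=1$, the Kullback--Leibler divergence between the two samples is at most $n$ times the $\chi^2$ divergence between the two laws, and so at most $16nh\epsilon^2=1$. By Pinsker's inequality their total variation distance is at most $2^{-1/2}$. Given $\hat D$, let $\hat\sigma$ minimize $\|\hat D-D_a(\cdot;P_{\hat\sigma})\|$. For uniformly random $\sigma$, each coordinate of $\hat\sigma$ is wrong with probability at least $(1-2^{-1/2})/2$. By the triangle inequality, the loss of $\hat D$ is at least $\omega/4$ times the number of wrong coordinates. The average risk is therefore at least $c_a(lh)^{1-q}\epsilon$. Since $1-q=1/(a+1)$ and $l\ge k/3$, this is the stated bound in both cases. \qed

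\section{Proofs of Theorems~\ref{thm:rate2} and~\ref{thm:cons}}

\emph{Theorem~\ref{thm:rate2}.} Let $\hat F$ be the clock of $P_n$, and put
\[
\xi=\tau^{-1/2}\sup_I\Big|\sqrt{\hat F(I)}-\sqrt{F(I)}\Big|,
\]
where $I$ ranges over intervals. Picking one event at random from each realization gives $n$ independent draws from $F$. The conditional expectation of their empirical measure is $\hat F$. So \eqref{eq:vc2} and Jensen's inequality give $\E\xi\le C\sqrt{\log n/(n\tau)}$.

Let $R$ and $\hat R$ be the empirical laws of the points $g_F(X^j)$ and $g_{\hat F}(X^j)$. Let $\tilde R$ be the empirical law that uses $g_{\hat F}(X^j)$ when $X^j\in S_k(\tau)$ and $g_F(X^j)$ otherwise. Let $\pi_n$ be the fraction of the sample outside $S_k(\tau)$. We claim that, for all $s\in S_k(\tau)$,
\begin{align*}
|D_a(g_{\hat F}(s);\hat R)-D_a(g_{\hat F}(s);\tilde R)|&\le C_a\sqrt{\pi_n},\\
|D_a(g_{\hat F}(s);\tilde R)-D_a(g_F(s);R)|&\le C_a\,\xi .
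\end{align*}
The first line follows from Lemma~\ref{lem:stab}, because $\rho_\beta(\hat R,\tilde R)\le\pi_n^\beta\le\sqrt{\pi_n}$. The second is trivial if $\xi>1/2$. If $\xi\le1/2$, then $\hat F(I)/F(I)\in[e^{-3\xi},e^{3\xi}]$ whenever $F(I)\ge\tau$. By \eqref{eq:def} and \eqref{eq:M}, the two depths then differ by a factor of at most $e^{3\xi(3+1/a)}$, and both are at most $1$.

The remaining term $\|D_a(\cdot;R)-D_a(\cdot;P^F)\|$ is bounded in expectation by Theorem~\ref{thm:rate}. Since $\E\pi_n=\pi(\tau)$, the first assertion follows. An independent realization lies outside $S_k(\tau)$ with probability $\pi(\tau)\le\sqrt{\pi(\tau)}$. Taking $\tau=\sqrt{\log n/(Lk^2n)}$ gives the second assertion. \qed

\emph{Theorem~\ref{thm:cons}.} The empirical probabilities of the counts converge uniformly almost surely. Hence the empirical weights satisfy $\sup_k|\hat w(k)^r-w(k)^r|\to0$. Conditional depths lie in $[0,1]$, and $w(k)\to0$ as $k\to\infty$. It therefore suffices to prove uniform convergence of the conditional depth for each fixed $k$ with $w(k)>0$.

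For such $k$, the empirical conditional law converges weakly almost surely, and Lemma~\ref{lem:cont} applies. In the rescaled case $\hat F\to F$ uniformly by the Glivenko--Cantelli theorem. So $g_{\hat F}\to g_F$ uniformly and $\hat R\to P^F$ weakly, and Lemma~\ref{lem:cont} applies again. \qed

\section{Proof of Theorem~\ref{thm:tukey}}

Here $a=m$, so $W=U$. For $y\in(0,\infty)^m$ and $x\in\Delta$, Markov's inequality gives
\[
\HD(x;P)\le P\{\ip yU\le\ip yx\}\le\big(\ip yxM_P(y)\big)^m .
\]
Hence $\HD^{1/m}\le\bar H\le D_m$.

\emph{Statement 1.} Let $\ip y\cdot$ be a majorant of $\HD^{1/m}$ on $\Delta$, so that $y\ge0$. Put $\Phi(t)=P\{\ip yU\le t\}$. By the centerpoint theorem \citep{Rado}, every probability measure on a compact convex set in $\mathbb R^k$ has a point of halfspace depth at least $1/(k+1)$ in that set. If $\Phi(t)>0$, apply this to $P$ conditioned on $\{\ip yU\le t\}$. We obtain $x\in\Delta$ with $\ip yx\le t$ and $\HD(x;P)\ge\Phi(t)/m$. Therefore $\Phi(t)\le mt^m$ for all $t\ge0$. Using this bound for $t\le1$ and $\Phi\le1$ for $t>1$,
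\[
\E\big(\ip yU+\tfrac1m\big)^{-m}=m\int_0^\infty\frac{\Phi(t)\,dt}{(t+1/m)^{m+1}}\le m^2\log(m+1)+1\le m^3 .
\]
Use $y+\one/m$ in \eqref{eq:def} and take the infimum over all majorants. This gives $D_m\le m^{3/m}(\bar H+1/m)$. The claim follows, since $D_m\le1$ and $m^{-3/m}\ge1-3\log m/m$.

\emph{Statement 2.} The upper bound was shown above. For the lower bound we compare with a cone, in the manner of \citet{Grunbaum}. Let $u$ be interior. It suffices to consider halfspaces with $u$ on their boundary. On $\Delta$, such a halfspace can be written as $\{x:\ip yx\le1\}$ with $y\ge0$ and $\ip yu=1$. Its probability is $\Phi(1)\in(0,1)$.

By the Brunn--Minkowski inequality, $\Phi^{1/k}$ is concave on $[0,\infty)$. A supporting line at $t=1$ has positive slope and is nonnegative at $t=0$. So, for some $b\ge0$,
\[
\Phi(t)\le\Phi(1)\Big(\frac{t+b}{1+b}\Big)^k\qquad(t\ge0).
\]
Let $\delta=(1+b)/k$ and use $y+(b+\delta)\one$ in \eqref{eq:def}. Since $m\int_0^\infty x^k(x+\delta)^{-k-2}dx=1/\delta$,
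\[
D_{\rm Dir}(u)^m\le(1+b+\delta)^m\,\frac{\Phi(1)}{(1+b)^k\,\delta}=\frac{m^m}{k^k}\,\Phi(1)\le em\,\Phi(1).
\]
This proves the lower bound.

The two depths can thus order two realizations differently only if their values of $m\log D_{\rm Dir}$ differ by at most $\log(em)$. Writing $U=Y/|Y|$ as in Part B,
\[
m\log D_{\rm Dir}(U)=\sum_{i=1}^m\log Y_i-m\log\frac{|Y|}m=\sum_{i=1}^m(\log Y_i-Y_i+1)+O_P(1).
\]
By the central limit theorem, the difference of two independent copies, divided by $\sqrt m$, has a nondegenerate normal limit. So the probability of a disagreement tends to zero. \qed

\end{document}
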